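\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{mTh}{Main Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}

\title[Rigidity of orbifold degree 2 del Pezzo fibrations]{A rigidity criterion for orbifold degree 2 del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quasi-smooth del Pezzo fibrations of degree $2$ in $\MP(1,1,1,2)$-bundles over the projective line admit only fibrewise birational maps to Mori fibre spaces. No generality is assumed. This happens exactly when the $K$-condition holds on the finitely many models obtained from the singular points, and we list all exceptions. In particular the $K^2$-condition alone implies birational rigidity, as Abban and Krylov expected. The $K$-condition on the given model is not always enough to exclude non-fibrewise maps.
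\end{abstract}

\maketitle

\section{Introduction}

The minimal model program turns a uniruled complex threefold into a Mori fibre space. One then wants to know whether this structure is unique. We study the question for \emph{del Pezzo fibrations} $\pi\colon X\to\MP^1$ of degree $2$. Thus $X$ is a projective $\MQ$-factorial terminal threefold of Picard number $2$, the divisor $-K_X$ is $\pi$-ample, and a fibre $F$ satisfies $K_X^2\cdot F=2$.

\begin{Def}
A birational map from $X$ to a Mori fibre space is \emph{fibrewise} if it sends general fibres onto general fibres. It is \emph{square} if moreover it is an isomorphism on generic fibres. We call $X$ \emph{birationally rigid} if every birational map to a Mori fibre space becomes square after composition with a birational self-map of $X$. We call $X$ \emph{strictly rigid} if every such map is fibrewise.
\end{Def}

By Theorem~\ref{quoted}(a) below, a strictly rigid fibration of degree $2$ is birationally rigid, and in particular irrational.

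Two conditions appear in the literature. The \emph{$K^2$-condition} asks that $K_X^2$ is not in the interior of the Mori cone. The weaker \emph{$K$-condition} asks that $-K_X$ is not in the interior of the mobile cone. Equivalently, no mobile linear system has class $n(-K_X+lF)$ with $n>0$ and $l<0$.

For smooth $X$, Pukhlikov \cite{Pu} derived rigidity from the $K^2$-condition. Grinenko conjectured that the $K$-condition is the exact criterion. He proved this for smooth fibrations of degree $2$, with generality assumptions in several families \cite{Gr1,Gr2}. The criterion fails if arbitrary terminal singularities are allowed \cite{Ah2}. Most families of degree $2$ have points of type $\frac12(1,1,1)$. Some special families of this kind were treated in \cite{Kr,Ok}, and the closest earlier result is the following.

\begin{Th}[Abban--Krylov, {\cite[Main Theorem]{AK}}]\label{AKth}
Let a del Pezzo fibration $X$ of degree $2$ be a quasi-smooth hypersurface in a $\MP(1,1,1,2)$-bundle over $\MP^1$. Assume that each fibre through a singular point contains exactly eight curves of degree $\frac12$ and is resolved by blowing up that point. If all the models $X_I$ satisfy the $K^2$-condition, then $X$ is birationally rigid.
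\end{Th}

Here $I$ is a set of singular points of $X$, and $X_I$ is the result of the Sarkisov links centred at these points. Abban and Krylov expected that the generality assumption could be dropped, and that the $K^2$-condition is needed only on $X$. We obtain both statements from a necessary and sufficient criterion.

\begin{mTh}
Let a del Pezzo fibration $\pi\colon X\to\MP^1$ of degree $2$ be a quasi-smooth hypersurface in a $\MP(1,1,1,2)$-bundle over $\MP^1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is strictly rigid.
\item Every model $X_I$ satisfies the $K$-condition.
\item $X$ is not one of the exceptional fibrations listed in Definition~\ref{exc}.
\end{enumerate}
\end{mTh}

\subsection*{Conditions in the Main Theorem}
As in \cite{AK}, the bundle is toric, and quasi-smoothness means that the affine cone over $X$ is smooth outside the irrelevant locus. The theorem covers every quasi-smooth del Pezzo fibration in every family, including the smooth ones.

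For an exceptional $X$ we construct a non-fibrewise map to a Mori fibre space. We do not decide whether its target can be square birational to $X$ by a different map. The equivalence is therefore stated for strict rigidity.

\subsection*{Method of the proof}
If $X$ is not strictly rigid, some del Pezzo fibration $X'$ with the same generic fibre violates the $K$-condition; compare \cite{SC}. The fibres of $X'$ define valuations over $X$, which play the part of the supermaximal singularities of \cite{Pu,Co2}. We do not use the staircase of \cite{Pu,AK}. Instead we attach to each valuation a Gorenstein model of the generic fibre, by rescaling coordinates as in the stability theory of \cite{Ko,AFK}. A local analysis shows that each rescaling lowers the degree of $\pi_*\mathcal O_X(-K_X)$ by at least $2$. Intersection theory on the new model then gives a contradiction.

\subsection{Models}
The bundle has coordinates $u_0,u_1$ on the base and $x_0,x_1,x_2,w$ on the fibres, and $X$ is given by
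\[
fw^2+qw+r=0.
\]
Here $f(u_0,u_1)$ has $N$ simple zeros, one for each singular point. The forms $q$ and $r$ have degrees $2$ and $4$ in the $x_i$. We say that a section of $-nK_X+kF$ has \emph{twist} $k$. Let $a_0\le a_1\le a_2$ be the twists of $x_0,x_1,x_2$, so that
\[
\CE=\pi_*\mathcal O_X(-K_X)=\textstyle\bigoplus\mathcal O(-a_i).
\]
We call $(a_0,a_1,a_2;N)$ the \emph{type} of $X$. In the notation $(a,b,c,\ell)$ of \cite{AK} we have $a_0=\ell-a-b-c-2$, $a_1=a_0+a$, $a_2=a_0+b$ and $N=\ell-2c$. Put $\Sigma=a_0+a_1+a_2$ and $d=\Sigma+2$. By adjunction $w$, $q$, $r$ have twists $d-N$, $d$, $2d-N$.

\begin{Def}\label{exc}
The fibration $X$ is \emph{exceptional} in the following cases.
\begin{enumerate}[(E1)]
\item $a_1<0$.
\item The type is $(-1,0,0;1)$, $(-1,0,0;2)$, $(-1,0,1;3)$ or $(-1,0,1;4)$.
\item The type is $(0,0,0;N)$ with $1\le N\le4$, and the fibres through the singular points are not all cones over one and the same quartic in $\MP^2_{x_0,x_1,x_2}$.
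\end{enumerate}
\end{Def}

By Lemma~\ref{types} these are finitely many families. They include the thirteen families whose general members were shown to be non-rigid in \cite{Ah1}. The types $(-1,0,0;1)$ and $(0,0,0;N)$ are not on that list. In the next two statements $X$ is as in the Main Theorem.

\begin{Cor}\label{corK2}
If $X$ satisfies the $K^2$-condition, then $X$ is strictly rigid, and hence birationally rigid.
\end{Cor}

\begin{Cor}\label{corK}
Outside the types $(0,0,0;N)$ with $1\le N\le 4$, and in particular for smooth $X$, strict rigidity is equivalent to the $K$-condition on $X$. A general $X$ of type $(0,0,0;4)$ satisfies the $K$-condition and is not strictly rigid.
\end{Cor}

\subsection*{Convention}
A \emph{mobile boundary} is $M=\frac1n\CM$ with $\CM$ a linear system without fixed components. Multiplicities refer to its general members. On normal surfaces we use Mumford's intersection numbers. After a finite base change we divide all degrees and intersection numbers by the degree of the cover. Components of a fibre are then counted with their multiplicity in the pullback of $F$.

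\section{Preliminary results}

We use the Sarkisov program \cite{Co1}, inversion of adjunction, and the following results.

\begin{Th}\label{quoted}
\begin{enumerate}[(a)]
\item \cite[Theorem 2.6]{Is} Over a perfect field, a two-dimensional Mori fibre space birational to a del Pezzo surface of degree $2$ and Picard number $1$ is isomorphic to that surface.
\item \cite{Ka} Let $E$ be the exceptional divisor of the blow up of a $\frac12(1,1,1)$-point $Q$. If $\ord_EM\le\frac12$, then $(X,M)$ is canonical at every centre containing $Q$.
\item \cite[Theorem 1.1 and Table 1]{MP} A fibre of a del Pezzo fibration has multiplicity $m\le6$. If $m\ge4$, then $m$ divides the degree of the fibration. In degree $2$ we therefore have $m\le3$.
\item \cite[Theorem 13]{Ch} Let curves $L$ and $C$ meet transversally at a smooth point $P$ of a surface $S$. Let $\Omega\ge0$ contain neither of them, let $\mult_P\Omega\le1$, and let $a\ge0$. If $(S,aL+\Omega)$ is not log canonical at $P$, then $(\Omega\cdot L)_P>2$ or $(\Omega\cdot C)_P>2(1-a)$.
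\end{enumerate}
\end{Th}

Put $t=2fw+q$ and $B=q^2-4fr$. Then $t^2=B$ is a double cover of $\MP(\CE)$, birational to $X$. Let $\tau$ be its involution. Near a fibre $F=\{u=0\}$ we write the equation of $X$ as
\[
u^ew^2+qw+r=0,
\]
where $e=1$ if $F$ contains a singular point $Q$ of $X$, and $e=0$ otherwise. Let $q_0,r_0$ be the values of $q,r$ at $u=0$. All fibres are irreducible and reduced. If $e=1$, then either $q_0$ and $r_0$ are coprime, or $q_0=0$ and $F$ is the cone over the smooth quartic $r_0=0$. Over each common zero of $q_0$ and $r_0$ lies a \emph{half-line} $L\ni Q$, with $-K_X\cdot L=\frac12$.

The model $X_I$ is obtained by regluing neighbourhoods of the chosen fibres by $\tau$; see \cite[Section 4]{AK}. It is isomorphic to $X$ locally over $\MP^1$, and it has the same $\CE$ and $B$. Regluing changes nothing at a fibre with $q_0=0$.

\begin{Lemma}\label{half}
Let a local section of $\MP(\CE)$ pass through the image of a half-line $L$. Let $S\subset X$ be the preimage of a general line through this section. Then $S$ is smooth along $L\setminus Q$, has an $A_1$-point at $Q$, and $L^2=-\frac32$ on $S$.
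\end{Lemma}
\begin{proof}
Write the section as $x=y=0$ and $S$ as $y=cx$. Along $L$ the $u$-derivative of the equation is a monic quadratic polynomial in $w$. At its zeros the $x$- and $y$-derivatives do not both vanish. So $S$ is smooth along $L\setminus Q$ for general $c$. At $Q$ it is a plane in orbifold coordinates. Finally $K_S\cdot L=0$, and adjunction gives $L^2=-2+\frac12$.
\end{proof}

\begin{Lemma}\label{types}
\begin{enumerate}[(a)]
\item $N\le2\Sigma+4-4a_1$.
\item Either $N\le a_0+2a_1-a_2+4$, or $a_2=a_0+a_1+2$ and $wx_2^2$ occurs in the equation with a non-zero constant coefficient.
\item Suppose that $X$ is not exceptional. Then $N-2\Sigma\le4$, with equality only for $(-2,0,0;0)$ and $(0,0,0;4)$. If $N\ge1$, and either $a_1=0$ or $\Sigma\le1$, then the type is in the table below. In particular this is so if $N\ge1$ and $N>2\Sigma$.
\end{enumerate}
\begin{center}
\begin{tabular}{|r|l|l|}
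\hline
$\Sigma$&$(a_0,a_1,a_2)$&$N$\\\hline
$-1$&$(-2,0,1)$&$1$\\
$0$&$(-1,0,1)$&$1,2$\\
$0$&$(0,0,0)$&$1,2,4$\\
$1$&$(-1,0,2)$&$1$\\
$1$&$(-1,1,1)$, $(-2,1,2)$&$1,2$\\
$1$&$(0,0,1)$&$1,2,3$\\
$2$&$(0,0,2)$&$1,\dots,7$\\
$3$&$(0,0,3)$&$1$\\\hline
\end{tabular}
\end{center}
\end{Lemma}
\begin{proof}
The Picard group of the generic fibre is generated by the canonical class, so every linear form defines an integral curve on it. In particular no linear form divides $r$. If (a) fails, then $x_0$ divides $r$.

If the inequality in (b) fails, then no monomial $x_ix_2^3$ occurs in $r$. So $X$ contains the curve $x_0=x_1=w=0$ and is singular where the coefficient of $wx_2^2$ vanishes. This coefficient has degree $a_0+a_1+2-a_2$.

For (c) one solves (a) and (b) and removes three cases. For $(-3,0,1;0)$ the form $B|_{x_0=0}$ is a constant multiple of $x_1^4$, so the curve $x_0=0$ is not integral. For $(0,0,2;8)$ the form $r$ is a constant binary quartic. For a non-exceptional $(0,0,0;3)$ the form $r$ is linear in $u_0,u_1$ and takes proportional values at three points. It then vanishes on a whole fibre, which is impossible.
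\end{proof}

\section{Rigidity of del Pezzo fibrations}\label{secrig}

\begin{Prop}\label{crit}
The fibration $X$ is not strictly rigid if and only if there are a del Pezzo fibration $X'\to\MP^1$ with the same generic fibre and a mobile boundary $M'\equiv-K_{X'}+l'F$ with $l'<0$ such that $(X',M')$ is terminal.
\end{Prop}
\begin{proof}
Factor a non-fibrewise map into Sarkisov links. By Theorem~\ref{quoted}(a), the first link that is not defined over $\MP^1$ starts from a fibration $X'$ with the same generic fibre. This link is a chain of small modifications of terminal threefolds of Picard number $2$, with a $K$-negative contraction at each end. So $-K$ lies in the interior of the mobile cone, and on one member of the chain it is nef and big, hence semiample. This gives a mobile boundary $M_0\equiv-K_{X'}$ with $(X',M_0)$ terminal. Take $M'=(1-\varepsilon)M_0+\varepsilon M_1$, where $M_1$ violates the $K$-condition and $\varepsilon$ is small.

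Conversely, the $(K_{X'}+M')$-MMP ends with a terminal Mori fibre space on whose fibres $K+M'$ is negative. On a resolution, $K+M'$ is effective on the general fibre of $\pi$. So the resulting map is not fibrewise.
\end{proof}

Until the end of Section~\ref{secend} we assume that $X$ is not exceptional and that such $X'$ and $M'$ exist. We seek a contradiction. Let $M=\frac1n\CM\equiv-K_X+lF$ be the transform of $M'$ on $X$. Near a fibre, a general member of $\CM$ is given by a form $s$ of weighted degree $n$. Its norm $G=s\cdot\tau(s)$ is a form of degree $2n$ in the $x_i$, whose coefficients may have poles.

\subsection{Step 1: singular points of $X$}
Let $e=1$, let $E$ be the exceptional divisor over $Q$, and let $z$ be a general linear form. The function $s/z^n$ has order $0$ along $F$ and order $n(\ord_EM-\frac12)$ along $E$. If $q_0\ne0$, then $\tau$ exchanges $E$ and $F$. So $\ord_EM\le\frac12$ on one of the two local models. If $q_0=0$, this inequality follows by intersecting the transform of $M$ with a general half-line.

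Replacing $X$ by a suitable $X_I$, we may thus assume that $\ord_EM\le\frac12$ at every singular point. The divisors over a fibre of $\MP(\CE)$ are among $E$ and $F$. Hence at every fibre
\begin{equation}\label{Gunit}
\text{some coefficient of $G$ has order at most $0$ in $u$.}
\end{equation}

\subsection{Step 2: curves and singular points of fibres}

\begin{Lemma}\label{centre}
A non-canonical centre of $(X,M)$ contained in a fibre $F$ is a smooth point of $F$.
\end{Lemma}
\begin{proof}
By Theorem~\ref{quoted}(b) the centre avoids the singular points of $X$. Suppose it is a curve $C$. Then $\mult_CM>1$, so $-K_X\cdot C=1$. In suitable coordinates $x,y,z,w$ it is the line $u=y=w=0$. The part of the equation that is linear in $u,y,w$ is irreducible, because its three coefficients have no common zero on $C$. So the $(u,y,w)$-adic order on the homogeneous coordinate ring is the valuation $\mult_C$. A form of degree $n$ in $(u,y,w)^{n+1}$ is divisible by $u$. This contradicts mobility.

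Suppose the centre is a singular point $P$ of $F$. If $e=0$, let $S$ be a general anticanonical surface through $P$, defined near $F$. Then $2=M\cdot F\cdot S\ge2\mult_PM$, so $(X,M)$ is canonical at $P$.

If $e=1$, then $P$ lies on a half-line $L$. We may take $P$ to be $x=y=w=0$, so that $r_0\in(x,y)^2$. Since $X$ is smooth along $L\setminus Q$, we have $q_0\notin(x,y)^2$. Take $S$ as in Lemma~\ref{half}. Then $F|_S=L+C$, where $C$ moves in $F$ and is transversal to $L$ at $P$. Write $M|_S=aL+\Omega$. We have
\[
\Omega\cdot(L+C)=2,\qquad\Omega\cdot C=\tfrac32(1-a).
\]
So $\mult_P\Omega\le1$, and $(S,M|_S)$ is log canonical at $P$ by Theorem~\ref{quoted}(d). By inversion of adjunction $(X,M)$ is canonical at $P$.
\end{proof}

\subsection{Step 3: the fibres of $X'$}
Fix a fibre $u=0$. We consider divisorial valuations $v$ with $v(u)=1$, possibly after adjoining a root of $u$. Let $\wt(v)$ be the log discrepancy of $(X,F)$ at $v$, and put
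\[
\phi(v)=v(M)-\wt(v).
\]
These are weight functions in the sense of \cite{MN}, up to sign. They are unchanged by adjoining roots of $u$. A divisor over $X$ along which $u$ has order $m$ has discrepancy $-m(\phi-1+\frac1m)$ with respect to $(X,M)$.

Let $m\le3$ be the multiplicity of the fibre of $X'$, and let $v$ be an extension of its valuation to $\MC(X)(u^{1/m})$. It takes values in $\frac1m\MZ$. Put
\[
\kappa=1-\tfrac1m,\qquad\gamma=\phi(v)-\kappa.
\]
Comparing $K+M$ on $X$ and $X'$ gives $l'=l-\sum\gamma$, the sum being over all fibres. If $T$ is the set of fibres with $\gamma>0$, then
\begin{equation}\label{NF}
l-\textstyle\sum_T\gamma<0.
\end{equation}
Near the fibre, $(X,M-\gamma F)$ is crepant to the terminal pair $(X',M')$. So for every divisorial valuation $v^\circ$ with values in $\frac1m\MZ$,
\begin{equation}\label{max}
\wt(v^\circ)<\wt(v)\quad\Longrightarrow\quad\phi(v^\circ)<\phi(v).
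\end{equation}

\section{Construction of frames}

Fix a fibre in $T$. The centre of $v$ is a smooth point $P$ of $F$. Take affine coordinates $x,y$ on a chart $z=1$ of the plane, centred at the image of $P$.

\begin{Def}
A \emph{frame} $\Lambda=\Lambda(\rho,\theta)$ is a pair of coordinates
\[
x'=u^{-\rho}(x-\alpha),\qquad y'=u^{-\theta}(y-\lambda(x)).
\]
Here $\rho,\theta\in\MQ$, the function $\lambda$ is affine, and $\alpha,\lambda$ are defined over $\MC(u^{1/j})$ for some $j$. The \emph{order} of a polynomial on $\Lambda$ is the least $u$-order of its coefficients in $x',y'$. Its \emph{reduction} is the corresponding leading polynomial in $\MC[x',y']$. We require $x$ and $y$ to have non-negative order.
\end{Def}

Let $2\sigma$ be the order of $B$ on $\Lambda$, and let $\bar B$ be its reduction. The equation $t'^2=u^{-2\sigma}B$ defines a normal model $Y_\Lambda$, a double cover of the projective plane with coordinates $x',y'$. Its central fibre $F_\Lambda$ is irreducible unless $\bar B$ is a square. We identify the components of $F_\Lambda$ with their valuations. Let $o$ be the point at infinity on the $y'$-axis.

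The lattice spanned by $1,x',y'$ has a basis $1,u^{-\mu_1}\ell_1,u^{-\mu_2}\ell_2$, where $1,\ell_1,\ell_2$ is a basis of the original lattice and
\[
\mu_1=\min\{\rho,\ \rho+\ord\lambda_x,\ \theta\},\qquad\mu_1+\mu_2=\rho+\theta.
\]
The forms $dx\wedge dy/t$ and $dx'\wedge dy'/t'$ generate the relative canonical sheaves of the two affine charts. So a component $\Pi$ of $F_\Lambda$ with centre in the chart $z=1$ of $X$ has
\[
\wt(\Pi)=\rho+\theta-\sigma.
\]
We evaluate $\phi$ only on such components.

\begin{Lemma}\label{moves}
\begin{enumerate}[(a)]
\item If $F_\Lambda$ is irreducible, then $\phi(F_\Lambda)\le\sigma-\mu_1$.
\item Let $C$ be a curve in a component $\Pi$, with $F_\Lambda$ smooth at its generic point. Suppose that its image is not a line, or that $C$ and $\tau C$ are distinct lines meeting at a smooth point of $F_\Lambda$. Then $C$ has multiplicity at most $1$ in $M|_\Pi$, and $\phi(v^\circ)\le\phi(\Pi)$ for every $v^\circ$ with centre $C$.
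\item At a point of $\Pi$ where $\bar B\ne0$, the multiplicity of $M|_\Pi$ is at most $2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{Gunit} the order of $G$ on $\Lambda$ is at most $2n\mu_2$. An irreducible $F_\Lambda$ is $\tau$-invariant, so (a) follows. The multiplicity bounds in (c) and in the first case of (b) hold because $G$ has degree $2n$.

In the second case of (b) the fibre is irreducible. Let $\ell=0$ be the common image of the two lines. Let $c,c'$ be the orders of the reduction $\bar s$ of $s$ along $C,\tau C$. Then $c+c'\le2n$, so we may assume $c>c'$. The section $\bar s/\ell^{c'}$ is regular on the normalisation of $F_\Lambda$. On $\tau C$ it is non-zero of degree $n-c'$, and it vanishes to order at least $c-c'$ at the smooth common point. Hence $c\le n$.

The last claim of (b) is inversion of adjunction at the generic point of $C$.
\end{proof}

Over $\MC(u^{1/m})$, choose $\alpha$ to maximise $\rho=v(x-\alpha)$, and then $\lambda$ to maximise $\theta=v(y-\lambda(x))$. The maxima exist since $v$ is divisorial. We call the result \emph{the frame of $v$}. From now on $\Lambda,\rho,\theta,\sigma,\mu_i$ refer to this frame, and $\Lambda(\cdot,\cdot)$ denotes a frame with the same $\alpha$ and $\lambda$. We have $\rho,\theta,2\sigma\in\frac1m\MZ$ and $\mu_1\ge\frac1m$. The residues of $1,x',y'$ at $v$ are linearly independent. So the centre of $v$ on the plane of $\Lambda$ is the whole plane or a curve of degree at least $2$.

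\begin{Lemma}\label{shrink}
Suppose that $\bar B$ is constant. Then $v$ is a component of $F_\Lambda$. Suppose moreover that $B$ has order $2\sigma$ on $\Lambda(\rho-\eta,\theta-\eta)$, where $0<\eta\le\frac1m$. Then $\eta<\frac1m$, and $\phi(v)\le\phi(\Pi')$ for the component $\Pi'$ of that frame which contains the centre of $v$.
\end{Lemma}
\begin{proof}
Here $\sigma=v(t)\in\frac1m\MZ$, so the first claim follows from Lemma~\ref{moves}(b) and \eqref{max}. On the second frame $v$ is the monomial valuation with weights $(\eta,\eta)$ at a point off the branch curve. Lemma~\ref{moves}(c) gives $\phi(v)\le\phi(\Pi')$. For $\eta=\frac1m$ this contradicts \eqref{max}.
\end{proof}

If $t(P)\ne0$, then $\sigma=0$ and the hypotheses of this lemma hold with $\eta=\frac1m$. Hence $t(P)=0$. We may therefore assume that $w(P)=q(P)=0$ and that the linear part of $r$ in $u,x,y$ is $y$. Then $u,x,w$ are local coordinates on $X$ at $P$.

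If $e=0$, put $\rho_0=c_0=0$. If $e=1$, let $k$ be the smaller of the orders of vanishing of $q_0(x,0)$ and $r_0(x,0)$ at $x=0$, and put $\rho_0=1/k$. We have $k\le4$ since $F$ is irreducible. On the frame $\Lambda_0=(u^{-1/k}x,u^{-1}y)$ the polynomial $B$ has order $2$ and reduction
\[
\bar B_0=\bar q^2-4\bar r,\qquad\bar q=c_0+c_1y'+c_2x'^k,\qquad\bar r=y'+c_3x'^k.
\]
Here $(c_2,c_3)\ne(0,0)$, and $c_3=0$ if $k=1$.

\begin{Lemma}\label{region}
If $e=1$, then the affine curve $\bar B_0=0$ is smooth and $k\ge2$. In all cases $v(x)>\rho_0$ and $v(y)>e$.
\end{Lemma}
\begin{proof}
We may assume $e=1$. Smoothness is clear for $k=1$. For $k\ge2$, a singular point satisfies $c_1\bar q=2$ and $\bar q=c_0+c_1\bar r$, which forces $c_0c_1=1$. But then $X$ is singular at the point $w=-c_0$ of the half-line $L=\{u=x=0\}$.

Blow up $L$ near $P$ with weights $(k,1)$ for $(u,x)$. In the smooth chart $u=Ux^k$ the exceptional divisor is $D=\{x=0\}$. By Lemma~\ref{centre} we have $\ord_DM\le k$. So the transform $\widehat M|_D$ has degree at most $1$ in $U$.

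The curve $w=0$ in $D$ corresponds to the curve $w=0$ in $F_{\Lambda_0}$, and the map $F_{\Lambda_0}\dashrightarrow D$ is \'etale at its generic point. This curve lies over $\bar r=0$. If $c_3\ne0$, its image is not a line. If $c_3=0$, it meets its conjugate at a smooth point. By Lemma~\ref{moves}(b) it has multiplicity at most $1$ in $\widehat M|_D$.

By inversion of adjunction, used twice, $D+\widehat M$ is log canonical along this curve. Hence $(X,M)$ is canonical at all valuations centred at $P$ with $v(x)\le1/k$. For $k=1$ the same argument applies in the other chart too, so $k\ge2$. Finally $v(x)>1/k$ and the equation of $X$ give $v(y)>1$.
\end{proof}

Call a frame \emph{small} if $x$ and $y$ have orders greater than $\rho_0$ and $e$ on it. Call it \emph{admissible} if the orders are at least $\rho_0$ and $e$. Thus $\Lambda$ is small. From $B=q^2-4u^er$ we read off the following.
\begin{enumerate}[(F1)]
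\item On an admissible frame, $B_x$ and $B_y$ have order at least $e$.
\item If $c_0=0$, then on a small frame $B$ has order greater than $2e$, while $B_y$ has order $e$ and constant reduction.
\item If $c_0\ne0$, then on a small frame $B$ has order $2$ and constant reduction.
\end{enumerate}
Put $b(x)=B(x,\lambda(x))$.

\begin{Lemma}\label{weights}
If $\sigma>\mu_1$, then $(\mu_1,\mu_2)=(\rho,\theta)$. If also $\rho\le\frac12$, then some coefficient of $b$ has order at most $1$.
\end{Lemma}
\begin{proof}
If $\mu_1<\rho$, then $y-\lambda(\alpha)$ has order $\mu_1>e$ on $\Lambda$. So $c_0=0$, and (F1), (F2) give $2\sigma\le e+\mu_1<2\sigma$. Hence $\mu_1=\rho$, and $\lambda$ has integral coefficients.

Let $e=1$ and $\rho\le\frac12$. The coefficients of $\lambda$ have order greater than $\frac12$. So either $q_0(x,0)\ne0$ and $b$ has a unit coefficient, or $b$ has leading term $-4ur_0(x,0)\ne0$.

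Let $e=0$. After a linear change we may assume that the coefficients of $\lambda$ have positive order. If $b$ has no unit coefficient, then $B\equiv yb_3+ub_4$ modulo $(u,y)^2$, with binary forms $b_3,b_4$ in $x,z$. They have no common zero, since $X$ is smooth. So $\lambda b_3$ and $ub_4$ cannot cancel.
\end{proof}

\section{The frame of a maximal singularity}

Put
\[
\omega=\theta-2\sigma+e,\qquad
\Delta=3\kappa+2(\rho+\theta)-3\sigma=3\kappa+2\rho+\sigma+2\omega-2e.
\]
Suppose that $F_\Lambda=\Pi+\tau\Pi$, and let $S\subset Y_\Lambda$ be a normal surface lying over a line. We write $1/R_S$ for the intersection number of $\Pi\cap S$ and $\tau\Pi\cap S$ on $S$. We write $R$ for the value of $R_S$ at a general line. For irreducible $F_\Lambda$ we put $R=R_S=0$.

\begin{Th}\label{local}
The frame of $v$ is of one of the following two kinds.

\emph{First kind.} The fibre $F_\Lambda$ is irreducible and $\phi(v)\le\phi(F_\Lambda)$. We have $\Delta\ge4-2e$, and $\Delta\ge5-2e$ if $m=3$. If $\sigma\notin\frac1m\MZ$, there is an irreducible plane curve $\Gamma$ of degree at least $2$ such that
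\begin{equation}\label{typeA}
\phi(v)\le\phi(F_\Lambda)+\frac{\mu-n}{2mn}.
\end{equation}
Here $\mu$ is the multiplicity of the horizontal divisor $G=0$ along $\Gamma$, in the plane of $\Lambda$ over $\MC[[u^{1/m}]]$.

\emph{Second kind.} The polynomial $\bar B$ is constant, $v$ is a component of $F_\Lambda$, and $\sigma,\omega$ are positive elements of $\frac1m\MZ$. Moreover:
\begin{enumerate}[(a)]
\item $\Delta\ge3+2\omega-2e$ if $m=1$, and $\Delta\ge4+\frac2m+2\omega-2e$ if $m>1$.
\item $R\le\frac1m+\frac\omega2$. The same bound holds for $R_S$ if $S$ is general in a pencil of lines whose base point does not specialise to $o$.
\item At every point of the branch curve, given by primitive homogeneous coordinates in the frame, the gradient of $u^{-2\sigma}B$ has order at least $\frac3{2m}$.
\end{enumerate}
\end{Th}

\begin{proof}
\emph{Case 1: $\bar B$ is not a square.}
Then $c_0=0$. By (F2) we have $\omega\ge0$, and $\partial\bar B/\partial y'$ is constant. Lemma~\ref{moves} gives
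\[
\kappa<\phi(v)\le\phi(F_\Lambda)\le\sigma-\mu_1.
\]
So $\mu_1=\rho$ by Lemma~\ref{weights}. We claim that $\sigma\ge1+\rho$. This is now clear if $\sigma\in\frac1m\MZ$.

Suppose that $\sigma\notin\frac1m\MZ$, and put $\varpi=u^{1/m}$. Then $v(t)>\sigma$, so the centre of $v$ in the plane is a simple component $\Gamma$ of $\bar B=0$, of degree at least $2$. Blow up $\Gamma$. Over its generic point the double cover has a smooth chart $u^{-2\sigma}B=\varpi\beta^2$, which contains the centre of $v$. The central fibre $v^*$ of this chart is an affine line over $\MC(\Gamma)$ with coordinate $\beta$. The reduction of $s$ on it has degree at most $n$ in $\beta$, because $\Gamma$ has multiplicity at most $n$ in the reduction of $G$. Inversion of adjunction gives $\phi(v)\le\phi(v^*)$. As $\wt(v^*)=\wt(F_\Lambda)+\frac1{2m}$, this is \eqref{typeA}.

Expand $G=\sum\varpi^iG_i(x',y')$ with complex polynomials $G_i$. By \eqref{Gunit}, some $G_i$ contains a monomial $x'^{j_1}y'^{j_2}$ with $i/m\le j_1\rho+j_2\theta$. Let $j$ be the multiplicity of $\Gamma$ in this $G_i$. Since $\Gamma$ has degree $1$ in $y'$, we have $j_2\le2n-j$. Since also $\theta>\rho$, we get
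\[
v^*(G)\le(i+j)/m\le2n\theta.
\]
Thus $\kappa<\phi(v^*)\le\sigma-\frac1{2m}-\rho$, and the claim follows.

If $\rho\le\frac12$, then Lemma~\ref{weights} gives $2+2\rho\le2\sigma\le1+4\rho$. So $\rho\ge\frac12$ in any case. For $m=1,2,3$ this means $\rho\ge1,\frac12,\frac23$ respectively. The stated bounds follow from $\Delta\ge3\kappa+3\rho+1-2e$.

\smallskip
\emph{Case 2: $\bar B$ is a non-constant square.}
Again $c_0=0$. By (F2), $\bar B$ depends only on $x'$ and $\omega>0$. Hence $\sigma=v(t)\in\frac1m\MZ$. On the small frame $\Lambda(\rho,2\sigma-e)$ the reduction of $B$ is $\bar B(x')-4y'$. The centre of $v$ is one of the two lines over $y'=0$, and these meet at a smooth point. Lemma~\ref{moves}(b) now contradicts \eqref{max}. So this case does not occur.

\smallskip
\emph{Case 3: $\bar B$ is constant.}
By Lemma~\ref{shrink}, $v$ is a component of $F_\Lambda$. By (F2) and (F3) we have $\omega\ge\frac1m$. Let $\eta\le\frac1m$ be maximal such that $b$ has order $2\sigma$ in the coordinate $x''=u^\eta x'$. Let $\bar b(x'')$ be its reduction, and put $\Lambda'=\Lambda(\rho-\eta,\theta-\eta)$.

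Lowering both weights by less than $\frac1m$ keeps the order of $y$ above $e$. For $e=1$ the polynomial $\bar B_0(x',0)$ is not constant. It follows that $\Lambda'$ is admissible, and by (F1) $B$ has order $2\sigma$ on it. So $\eta<\frac1m$ by Lemma~\ref{shrink}, and $\bar b$ is not constant. If $c_0=0$, then $\Lambda'$ is small. If $c_0\ne0$, then $\rho-\eta=1/k$ and $\bar b=\bar B_0(x'',0)$.

A monomial $x''^j$ can occur in $\bar b$ only if $j\eta\in\frac1m\MZ$. So $m\eta$ has denominator at most $4$, and $\bar b$ can be a square only if $\eta=\frac1{2m}$. In that case $\bar b$ has two double zeros, and
\begin{equation}\label{unit}
u^{-e}B_y\text{ has non-zero reduction at these zeros.}
\end{equation}
This follows from (F2) if $c_0=0$, and from the smoothness of $\bar B_0=0$ otherwise.

We claim that $\eta>\frac1{2m}$ if $\bar b$ is not a square. Suppose not. The frame $\Lambda(\rho-\eta,\theta-\frac1m)$ has the same $\sigma$, and the curve over its line $y=\lambda(x)$ is integral. On this model $v$ is monomial with weights $(\eta,\frac1m)$ at a point of that curve. Let the restriction of $M$ to the fibre contain the curve with multiplicity $\beta\le1$. The residual part meets the curve in degree $2-2\beta$. So the transform of $M$ has value at most $\beta/m+(2-2\beta)\eta\le1/m$ at $v$. The monomial valuation $v^\circ$ with weights $(\eta,0)$ therefore has $\phi(v^\circ)\ge\phi(v)$. It is a component of the fibre of $\Lambda(\rho,\theta-\frac1m)$, which contradicts \eqref{max}. Thus
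\[
\eta=\tfrac1{2m}\text{ and $\bar b$ is a square},\qquad\text{or}\qquad\eta\in\{\tfrac2{3m},\tfrac3{4m}\}.
\]

\emph{Proof of} (a). For $m=1$ it is enough that $\rho,\sigma\ge1$. Let $m>1$. If $\bar b$ is not a square, Lemmas~\ref{shrink} and~\ref{moves}(a) give $\kappa<\sigma-\mu_1+\eta$. If it is a square, we pass further from $\Lambda'$ to $\Lambda(\rho-\eta,2\sigma-e)$, using \eqref{unit} and Lemma~\ref{moves}(b). This gives $\kappa<\sigma-\min\{\mu_1-\eta,2\sigma-e\}$, which is the same inequality because $\sigma\ge e$. Hence $\sigma\ge\kappa+\mu_1$ and $\mu_1=\rho$.

It remains to show that $\rho\ge\frac2m$. If $\rho=\frac1m$, Lemma~\ref{weights} gives
\[
2\le2\sigma\le1+4(\rho-\eta)\le1+\tfrac2m.
\]
So $m=2$, $\sigma=1$, $\rho-\eta=\frac14$, and $\bar b$ is a square. If $e=1$, then $k=4$ and $\bar b=c_0^2-4c_3x''^4$, which is not a square. If $e=0$, then $B$ is a unit times $y-g(u,x)$ with $g\in\MC[[u,x]]$, and we may take $\alpha=0$. The term $x''^2$ of $\bar b$ would come from a term $u^{3/2}x^2$ of $g$, which is absurd.

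\emph{Proof of} (b). The line is $y'=\lambda_0+\lambda_1x'$ with integral $\lambda_i$. In the coordinate $x''$, the restriction of $B$ to it has reduction $\bar b$. Take the model of the line with two components, having coordinates $x'$ and $x''$, and normalise it in $S$. Each of $\Pi\cap S$ and $\tau\Pi\cap S$ meets the middle curve $t^2=\bar b$ with intersection number $1/\eta$.

If a reduced fibre is a chain with consecutive intersection numbers $1/r_i$, then after contracting the inner curves its two ends have intersection number $1/\sum r_i$. So $R_S=2\eta\le\frac3{2m}$ when $\bar b$ is not a square.

When $\bar b$ is a square, the middle curve has two components meeting at two points. Near each of them the surface is $t^2=\zeta^2+\beta$, where $\beta$ is a critical value of $u^{-2\sigma}B$ on the line. By \eqref{unit}, the derivative of $\beta$ along the pencil has order $\omega$ or $\omega-\eta$. So $\ord\beta\le\omega$ for a general member. The two components then have intersection number at least $2/\omega$, and $R_S\le2\eta+\omega/2$.

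\emph{Proof of} (c). Write $u^{-2\sigma}B=\sum z^{4-i}B_i(x',y')$ with $B_i$ homogeneous of degree $i$. The coefficient of $z^4$ is a unit and $\ord B_i\ge i\eta$. So $\ord z\ge\eta$ at a primitive zero, and all partial derivatives have order at least $3\eta$ there.
\end{proof}

\section{Inequalities on the new model}\label{secineq}

The results of this section also apply, with $T=\emptyset$, to any mobile boundary on any $X_I$ with $l<0$.

Take a cyclic cover $V\to\MP^1$, totally ramified at $T$ and otherwise branched only at general points, over which all the models $Y_\Lambda$ are defined. If $T$ is empty, take the identity. If $T$ is one fibre, take $V\cong\MP^1$, of degree $m$ when $\sigma\in\frac1m\MZ$ and of degree $2m$ otherwise. Let $W\to V$ be $Y_\Lambda$ near each fibre in $T$, and the pullback of $X$ elsewhere. It has $N^*=N-\sum_Te$ points of type $\frac12(1,1,1)$.

Modify the pullback of $\CE$ at each fibre in $T$, taking as a local basis
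\[
u^a\cdot(1,x',y'),\qquad a=\kappa+\rho+\theta-\sigma.
\]
Call the new bundle $\CE'$. Let $H$ be the corresponding divisor class on $W$; it agrees with $-K_X$ away from $T$. Let $-a_0'\ge-a_1'\ge-a_2'$ be the Harder--Narasimhan slopes of $\CE'$, and put
\[
s'=a_0'+a_1',\qquad\Sigma'=s'+a_2',\qquad R_*=\tfrac12N^*+\textstyle\sum_TR.
\]
A direct computation gives
\[
\Sigma'=\Sigma+\textstyle\sum_T\Delta,\qquad H^2\cdot F=2,\qquad H^3=-2\Sigma'+\tfrac12N^*.
\]
The branch form, still written $B$, has twist $2(\Sigma'+2-\sum_T\kappa)$ with respect to $H$.

At each fibre in $T$, let $\Pi$ be a component of $F_\Lambda$ with the largest value of $\phi$. As a section of $n(H+lF)$, the form $s$ vanishes along $\Pi$ to order $n(\phi(\Pi)-\kappa)\ge n\gamma$. By \eqref{NF}, the transform of $M$ on $W$ is
\begin{equation}\label{class}
M_W\equiv H+l^*F+\sum\varepsilon\,\tau\Pi,\qquad l^*=l-\sum_T(\phi(\Pi)-\kappa)<0.
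\end{equation}
The first sum is over the fibres of the second kind, and each $\varepsilon\ge0$.

\begin{Lemma}\label{ineqA}
We have $2s'<R_*$ and $2a_1'<R_*$.
\end{Lemma}
\begin{proof}
The divisor $A=H+a_2'F$ is nef. We intersect two Weil divisors with $A$ by restricting to general ample surfaces and extending linearly. Then $\tau\Pi\cdot H\cdot A=1$ and $(\tau\Pi)^2\cdot A=-1/R$. Since $M_W$ is mobile,
\[
0\le M_W^2\cdot A=4l^*-2s'+\tfrac12N^*+\sum\left(2\varepsilon-\varepsilon^2/R\right)<R_*-2s'.
\]
Also $M_W\cdot\tau\Pi\cdot A\ge0$, so $\varepsilon\le R$. Let $\zeta$ be the tautological class on $\MP(\CE')$. On the blow up of the $\frac12(1,1,1)$-points, $H$ pulls back to $\zeta+\frac12\sum E$. So the image of $M_W$ in $\MP(\CE')$ is mobile of class $2\zeta+gF$ with $g\le2l^*+R_*$. In characteristic zero, symmetric powers preserve semistability. Hence every effective divisor with $g<2a_1'$ contains the divisor defined by the maximal destabilising line subbundle. Thus $2a_1'\le g<R_*$.
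\end{proof}

If $a_1'<a_2'$ or $V\cong\MP^1$, let $\xi$ be a section of $\MP(\CE')$ given by a quotient of degree $-a_2'$. The value $B(\xi)$ is a section of a line bundle of degree
\begin{equation}\label{degB}
2\left(2s'+2-\Sigma'-\textstyle\sum_T\kappa\right).
\end{equation}
Let $N_0$ be the number of fibres outside $T$ with $e=1$ and $q_0=0$.

\begin{Lemma}\label{ineqB}
If $B(\xi)\ne0$, then
\begin{equation}\label{Ba}
\Sigma'+\textstyle\sum_T\kappa+\tfrac12N_0\le2s'+2.
\end{equation}
If $B(\xi)=0$, let $c$ be the order of the gradient of $B$ along $\xi$ at a fibre in $T$. Then
\begin{equation}\label{Bb}
\Sigma'+N^*+\textstyle\sum_T(2\kappa+c)\le2s'+a_1'+4.
\end{equation}
\end{Lemma}
\begin{proof}
The first inequality follows from \eqref{degB}, as $B$ vanishes on the $N_0$ fibres. If $B(\xi)=0$, the gradient along $\xi$ is non-zero, because the generic fibre is smooth. It is a linear form of twist $2(\Sigma'+2-\sum\kappa)-3a_2'$. It vanishes at the $N^*$ fibres, where $B$ is a square. After removing these zeros and those at $T$, its twist is still at least $a_0'$.
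\end{proof}

Now suppose that $T$ has at most one element. Then $\CE'$ splits. Let $S\equiv H+a_1'F$ be general in the linear system generated by its first two summands. It is a normal surface. The base curve $C_0$ of this system consists of the horizontal preimage of $\xi$ and of at most $N^*$ half-lines. On $S$ we have
\[
C_0\equiv H+a_0'F,\qquad C_0^2=\tfrac12N^*-2(a_2'-a_0').
\]
Write $M_W|_S=Z+\Omega$, where $Z$ is supported on $C_0$ and $\Omega$ is mobile, hence nef.

\begin{Lemma}\label{pencil}
Suppose that $a_0'\ge0$ and $\frac23N^*+R_S\le2(a_2'-a_0')$. Then the horizontal part of $C_0$ consists of two distinct sections; in particular $B(\xi)\neq0$. If $(X,M)$ is canonical on the generic fibre, then $B(\xi)$ has a zero, so the degree \eqref{degB} is positive.
\end{Lemma}
\begin{proof}
Suppose the horizontal part has irreducible support. Then
\[
\Omega\equiv\beta C_0+(l^*-a_0')F+\varepsilon\,\tau\Pi+\textstyle\sum\delta_iL_i
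\]
with $\beta\ge0$, where the $L_i$ are the half-lines in $C_0$. By Lemma~\ref{half},
\begin{align*}
\Omega^2&=\beta^2C_0^2+4\beta(l^*-a_0')+(2\beta\varepsilon-\varepsilon^2/R_S)+\textstyle\sum(\beta\delta_i-\frac32\delta_i^2)\\
&\le\beta^2\left(C_0^2+R_S+\tfrac16N^*\right)+4\beta(l^*-a_0').
\end{align*}
This is negative if $\beta>0$. If $\beta=0$, then $\Omega^2\ge0$ forces $\Omega\equiv(l^*-a_0')F$, which is not nef.

Suppose next that $B(\xi)$ has no zeros. Then $C_0=C_1+C_2$ with disjoint sections $C_i$, and
\[
\Omega\equiv\beta_1C_1+\beta_2C_2+(l^*-a_0')F+\varepsilon\,\tau\Pi,
\]
where $\beta_i=1-\mult_{C_i}M_W\ge0$. If $\tau\Pi$ is present, let $C_1$ be the section that meets it. Then $\Omega\cdot\tau\Pi\ge0$ gives $\varepsilon\le\beta_1R_S$. From $\Omega\cdot C_i\ge0$ we get $C_1^2+R_S>0$ and $C_2^2>0$. This contradicts $C_0^2+R_S\le0$.
\end{proof}

\section{End of the proof of the Main Theorem}\label{secend}

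We return to the situation of Section~\ref{secrig}. By Proposition~\ref{Kholds} in the appendix we have $l\ge0$, so $T$ is not empty. We use Lemma~\ref{types}(c) throughout. In particular $\Sigma\ge-2$, with $N=0$ if $\Sigma=-2$ and $N\le1$ if $\Sigma=-1$.

\subsection{Case A: at least two fibres}
By Theorem~\ref{local} each fibre in $T$ satisfies $\Delta-R+\frac e2\ge2$. Hence
\[
\Sigma'-R_*\ge\Sigma-\tfrac12N+4\ge2.
\]
By Lemma~\ref{ineqA} this excludes both $a_1'=a_2'$ and \eqref{Ba}. So \eqref{Bb} holds. Each fibre in $T$ also satisfies $\Delta+c-\frac32R\ge4-2e$. With Lemma~\ref{ineqA} we obtain
\[
\Sigma+\textstyle\sum_T(4-2e)<4.
\]
The sum is at least $8-2\min\{N,2\}$, which is a contradiction.

From now on $T$ is a single fibre. Then $a_i'\in\sigma+\frac1m\MZ$ and $s'\in\frac1m\MZ$.

\subsection{Case B: one fibre of the first kind}
Here $s',a_1'<N^*/4$.

Let $e=0$. Inequality \eqref{Ba} would give $\Sigma+2<N/2$, which is false. So
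\[
\Sigma+N+2\kappa\le2s'+a_1'<\tfrac34N,
\]
and $\Sigma<0$. If $N=0$, then $a_1'\le-\frac1{2m}$. The middle term is then at most $-\frac5{2m}$, while the left side is at least $-\frac2m$. If $N=1$, we get $m=1$, $a_0'=a_1'=0$ and $a_2'\ge3$. This contradicts Lemma~\ref{pencil}.

Let $e=1$. Then one of the following holds:
\begin{gather}
\Sigma+\Delta-2+\kappa+\tfrac12N_0\le2s'<\tfrac12(N-1),\label{B1}\\
\Sigma+\Delta+N-5+2\kappa\le2s'+a_1'<\tfrac34(N-1).\label{B2}
\end{gather}
In both cases the type is in the table of Lemma~\ref{types}. If $N\ge2$, then $\Sigma\ge0$, and both inequalities exclude $m=3$.

Suppose that $N\ge3$. Inequality \eqref{B2} requires the type $(0,0,0;4)$ or $(0,0,1;3)$. It then gives $2s'+a_1'\ge1+2\kappa$ with $s',a_1'<\frac34$, which is impossible for $m=1,2$. For $(0,0,0;4)$ we have $N_0=3$. So \eqref{B1} leaves only $(0,0,2;N)$, with $m=1$, $\Delta=2$ and $s'=1$. Then $(a_0',a_1',a_2')=(0,1,3)$, contrary to Lemma~\ref{pencil}.

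Suppose that $N=2$. Then $a_1'\le0$. Either inequality gives $s'>-\frac1m$, so $s'\ge0$. Thus $a_0'=a_1'=0$ and $a_2'\ge2$, again contrary to Lemma~\ref{pencil}.

Suppose that $N=1$. Then $a_1'<0$ and $s'\le-\frac1m$, which excludes \eqref{B1}. By \eqref{B2} the number $2s'+a_1'$ is at least $-3,-2,-\frac23$ for $m=1,2,3$. In each case it exceeds $-\frac9{2m}$. This forces $a_0'=a_1'=-\frac1{2m}$, so $\sigma\notin\frac1m\MZ$.

On the cover of degree $m$, with coordinate $\varpi$, the projective bundle of the frame is therefore that of $\mathcal O\oplus\mathcal O\oplus\mathcal O(-p)$ with $p\ge1$. Let $y_0,y_1,y_2$ be its coordinates. In the equation of the horizontal divisor $G=0$, every monomial $\varpi^iy_0^{j_0}y_1^{j_1}y_2^{j_2}$ satisfies
\[
i+pj_2\le2mnl^*+n<\mu,
\]
where the last inequality follows from \eqref{NF} and \eqref{typeA}. On the other hand, the coefficient of $\varpi^i$ is divisible by the $(\mu-i)$-th power of the equation of $\Gamma$. That equation involves $y_2$, because $\Gamma$ is irreducible and not a line. So all coefficients vanish, which is absurd.

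\subsection{Case C: one fibre of the second kind, with $m>1$}
Put $h=\max\{s',a_1'\}\in\frac1m\MZ$. Lemma~\ref{ineqA} gives
\begin{equation}\label{h}
4h<N^*+\tfrac2m+\omega.
\end{equation}
Then \eqref{Ba} would give $\Sigma-\frac12N+5-\frac32e+\frac32\omega<2$, which is false because $\omega\ge\frac13$. So \eqref{Bb} holds, and
\[
3h\ge(\Sigma+2-2e)+N^*+2\omega+\tfrac3{2m}.
\]
By \eqref{h} the bracket is negative. Thus $e=1$, $\Sigma=-1$ and $N^*=0$. Now $3h\ge2\omega+\frac3{2m}-1>0$, so $h\ge\frac1m$. By \eqref{h} we get $\omega\ge4h-\frac1m\ge3h\ge1$. Then $2\omega-1\ge3h$, a contradiction.

\subsection{Case D: one fibre of the second kind, with $m=1$}
Now $\omega$ and all $a_i'$ are integers. With $h$ as above, \eqref{h} reads
\begin{equation}\label{h1}
4h\le N-e+\omega+1.
\end{equation}

Suppose first that $B(\xi)=0$. The order $c$ is an integer, so $c\ge2$. By \eqref{Bb},
\begin{equation}\label{D1}
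3h\ge2s'+a_1'\ge\Sigma+N+1-3e+2\omega\ge0.
\end{equation}
Together with \eqref{h1} this gives $h+\omega\le2e-\Sigma$. If $h\ge1$, then \eqref{h1} leaves only $e=h=\omega=1$ and the type $(0,0,0;4)$. This violates \eqref{D1}. So $h=0$ and equality holds throughout \eqref{D1}. Hence $N^*=0$, $c=2$ and $(a_0',a_1',a_2')=(0,0,2)$.

On a general line through $\xi$, the branch form is a unit times
\[
\zeta(\zeta^3+\beta_1\zeta^2+\beta_2\zeta+\beta_3),\qquad\ord\beta_i\ge1,\quad\ord\beta_3=2.
\]
Rescale $\zeta$ by $u^{1/2}$ if $\ord\beta_2=1$, and by $u^{2/3}$ otherwise. The reduction is then not a square. The computation in the proof of Theorem~\ref{local}(b) gives $R_S\le\frac43$. This contradicts Lemma~\ref{pencil}.

Suppose now that $B(\xi)\ne0$. Then $2s'\ge\Sigma+1-2e+2\omega+\frac12N_0$. If $\omega>e$, then \eqref{h1} forces $N-2\Sigma=4$ and $2s'=\Sigma+3$. This is impossible, since $\Sigma$ is even when $N-2\Sigma=4$. So $e=\omega=1$, and
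\[
\Sigma+1+\tfrac12N_0\le2s'\le2h\le\tfrac12(N+1).
\]
The table leaves the types $(-2,0,1;1)$, $(0,0,1;3)$ and $(0,0,2;7)$, with $s'=h=0,1,2$ respectively. In particular $0\le a_0'\le s'/2$. If $\Sigma'=2s'+2$, then $B(\xi)$ has no zeros. So $\xi$ does not specialise to $o$, and $R_S\le\frac32$. This contradicts Lemma~\ref{pencil} in all three cases.

One possibility remains: the type is $(0,0,2;7)$, with $\Delta=3$, $s'=2$ and $a_2'=3$. Then $\rho=\sigma=1$, the frame is $(x/u,y/u^2)$, and $\CE'$ is spanned locally by $u^2z,ux,y$. Lemma~\ref{ineqA} gives $R>1$.

Every section of $\MP(\CE)$ other than $x_0=x_1=0$ has degree at least $0$ for $\CE$, hence at least $-2$ for $\CE'$. So $\xi$ is the section $x_0=x_1=0$, along which $q$ has no zeros by Lemma~\ref{types}(b). Its degree drops by exactly one. So it meets the fibre of $\MP(\CE)$ at a point with $y=0$ and $x\ne0$. It follows that $\xi$ does not specialise to $o$, and that $k=2$. Therefore $\eta=\frac12$ and $\bar b$ is a square.

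If $a_0'=0$, we may take for $y$ a constant combination of $x_0,x_1$, say $x_1$. In the original equation $r|_{x_1=0}$ is $x_0^4$ times a non-zero linear form in $u_0,u_1$. This linear form vanishes at $u=0$. Since $B=q^2-4fr$, the polynomial $\bar b$ is a non-constant square minus a non-zero constant. So it is not a square, a contradiction.

Hence $(a_0',a_1',a_2')=(1,1,3)$. The curve $C_0$ is the sum of two sections $C_1,C_2$, with $H\cdot C_i\le0$ and $H\cdot C_0=-3$. As $(X,M)$ is canonical on the generic fibre, $0\le Z\le C_0$. Put $\Theta=M_W|_S$. Since $R_S\le\frac32$, \eqref{class} gives
\[
\Theta^2\le-5+4l^*+R_S\le4l^*-\tfrac72,\qquad\Theta\cdot Z\ge2l^*-3.
\]
So $0\le\Theta\cdot\Omega\le2l^*-\frac12<0$. This last contradiction proves (iii)$\Rightarrow$(i). The other implications are Propositions~\ref{Kholds} and~\ref{Kfails}.\hfill$\square$

\appendix
\section{Explicit computations on the $K$-condition}

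\begin{Prop}\label{Kholds}
If $X$ is not exceptional, then every $X_I$ satisfies the $K$-condition.
\end{Prop}
\begin{proof}
Let $M\equiv-K_{X_I}+lF$ be mobile with $l<0$. Lemma~\ref{ineqA} with $T=\emptyset$ gives $N>4(a_0+a_1)$ and $N>4a_1$. If $a_1=0$, the type is in the table of Lemma~\ref{types}. If $a_1\ge1$, the inequality in Lemma~\ref{types}(b) would force the type $(0,1,1;5)$, which violates Lemma~\ref{types}(a). So in that case $wx_2^2$ has a non-zero constant coefficient, and $4<N\le4a_0+8$ gives $a_0\ge0$.

\emph{The monomial $wx_2^2$ has a non-zero constant coefficient.}
By \cite[Section 4.2]{AK}, the model $X_I$ is the complete intersection
\[
f_1w_1=f_2w_2+q,\qquad w_1w_2+r=0,
\]
where $f=f_1f_2$ and $w_i$ has twist $d-\deg f_i$. Because $x_2^2$ occurs in $q$, the irrelevant locus has codimension at least $2$ in the affine cone, which is Cohen--Macaulay. So all sections are polynomials in the coordinates. Here either $a_0\ge0$, or the type is $(-1,0,1;N)$ with $N\le2=d$. Since $N\le2d$, at most one coordinate has negative twist. It divides every section of negative twist, contrary to mobility.

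\emph{The other cases with $a_0<0$.}
Here $X_I$ is again a hypersurface of the same type. This is clear for $N=1$. For $N=2$ and $|I|=1$ we have $q\in(u_0,u_1)$. After a change of coordinates the first equation is $u_0w_1=u_1w_2$, and we use the coordinate $w_2/u_0$. Quasi-smoothness along $x_0=x_1=w=0$ forces $x_0x_2^3$ or $x_1x_2^3$ to have a non-zero constant coefficient. The previous argument applies.

\emph{The other cases with $a_0=a_1=0<a_2$.}
For $a_2\ge2$ we have $N\le2$ and $B(\xi)=0$, contrary to Lemma~\ref{pencil}. For $a_2=1$ we have $N\le3$, and that lemma shows that $B(\xi)$ is the square of a linear form $u$. Let $C_1,C_2\subset S$ be the two sections, and let $C_i$ contain $N_i$ singular points of $X_I$. Then $C_i^2=-2+N_i/2$.

If $e=0$ at $u=0$, then $C_0=C_1+C_2$, with $C_1\cdot C_2=1$ and $N_1+N_2\le3$. If $e=1$, then $C_0$ is a chain $C_1+L+C_2$, with $C_i\cdot L=1$, $L^2=-\frac32$ and $N_1+N_2\le2$. In both cases the intersection form on the components of $C_0$ is negative semidefinite. But $C_0-Z\equiv\Omega-lF$ is nef and has positive degree on $C_1$. This is impossible.

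\emph{The type $(0,0,0;N)$.}
Let $r_0$ define the common quartic. Then $r_0/f$ is a section of $-4K-NF$, and its divisor $D$ has $K^2\cdot D=0$. As $-K$ is nef, $0\le-K\cdot M\cdot D=8l$, a contradiction.
\end{proof}

\begin{Prop}\label{Kfails}
If $X$ is exceptional, then some $X_I$ violates the $K$-condition, and $X$ is not strictly rigid. In cases \textup{(E1)} and \textup{(E2)} one can take $X_I=X$.
\end{Prop}
\begin{proof}
In case (E1) the system $|-K_X+a_1F|$ is mobile. By adjunction its general member has negative Kodaira dimension. Resolve a general pencil in it and run the MMP over the base of the pencil. This gives a non-fibrewise map to a Mori fibre space.

In the other cases we find a model that violates the $K$-condition and carries a terminal mobile boundary $M_0\equiv-K$. This suffices, by the perturbation used in the proof of Proposition~\ref{crit}. If $a_2=0$, then $-K_{X_I}$ is nef and big, so $M_0$ exists. For $(-1,0,1;3)$ and $(-1,0,1;4)$ we take $M_0=\frac12|-2K_X|$. Its base locus lies in the curve $x_0=x_1=w=0$, along which both $X$ and the member $x_0x_2=0$ are smooth.

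In case (E2) the coordinate $x_0$ has negative twist. It is enough to find a second section of negative twist which does not vanish on the prime divisor $x_0=0$. For $N\ge2$ take $w$. For $(-1,0,0;1)$ let $f=u_0$, and write the equation as $u_0A_0+u_1A_1$ with $A_1$ of degree at most $1$ in $w$. Then $A_1/u_0=-A_0/u_1$ has twist $-1$. The form $A_1|_{x_0=0}$ is non-zero because the fibre $u_0=0$ is irreducible. So this section does not vanish on $x_0=0$.

Finally let the type be $(0,0,0;N)$ with $N\ge1$, and suppose that every $X_I$ satisfies the $K$-condition. We show that $X$ is not exceptional. The nef and big divisor $-K_{X_I}$ must contract a divisor $D_I$. Curves of anticanonical degree zero avoid the singular points and are contracted by $X_I\dashrightarrow\MP^2$. So $D_I$ avoids the singular points and maps onto a plane curve.

The generic fibre of $X\dashrightarrow\MP^2$ is the genus one curve $t^2=B$. The exceptional divisors over the singular points give points $P_1,\dots,P_N$ on it. Restricting $D_\emptyset$ to this curve gives $\sum P_i\sim_\MQ\frac N2F$. Restricting $D_{\{i\}}$ gives the same relation with $P_i$ replaced by $\tau P_i$. So $P_i-\tau P_i$ is torsion.

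Suppose that $q_0\ne0$ at the $i$-th fibre. Then these two points are distinct. Over the generic point of a component of $q_0=0$ they specialise to the same smooth point $u=t=0$. This is impossible, since the kernel of reduction is torsion free in characteristic zero.

So all $N$ fibres are cones over smooth quartics $r_i=0$. Dividing $r_i$ by the equation of its fibre gives a section of $-4K_X-F$. It vanishes on $D_\emptyset$, because that divisor is covered by horizontal curves of anticanonical degree zero. Hence each quartic equals the image of $D_\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corK2}]
If $M\equiv-K_X+lF$ is mobile with $l<0$, then $K_X^2\equiv M^2+2lK_X\cdot F$ lies in the interior of the Mori cone. So the $K^2$-condition excludes (E1) and (E2). In case (E3) the divisor $-K_X$ is nef and $-K_X^3=N/2>0$. Either $-K_X$ is ample, or it spans the nef cone together with $F$. In both cases $K_X^2$ is positive on all non-zero nef classes, so the $K^2$-condition fails.
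\end{proof}

\begin{proof}[Proof of Corollary~\ref{corK}]
The first statement follows from the Main Theorem and Proposition~\ref{Kfails}. In type $(0,0,0;4)$ the quartic $r$ has constant coefficients, and $q$ is quadratic in $u_0,u_1$. For $q=0$ and smooth $r$, the generic fibre is a non-trivial twist of a constant surface by its Geiser involution, and all fibres are irreducible. So this member has Picard number $2$. The quasi-smooth members form a connected, topologically locally trivial family. Hence all of them are del Pezzo fibrations.

The divisor $D=\{w=0\}\sim-2K_X-2F$ has $K_X^2\cdot D=0$. As at the end of the proof of Proposition~\ref{Kholds}, it follows that $X$ satisfies the $K$-condition. If $q\ne0$, then $q$ does not vanish at all four zeros of $f$. So $X$ is exceptional and is not strictly rigid.
\end{proof}

\end{document}
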